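\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\cM{\mathscr{M}}
\newcommand\cT{\mathscr{T}}
\newcommand\cU{\mathscr{U}}
\newcommand\cY{\mathscr{Y}}
\newcommand\fD{\mathfrak{D}}
\newcommand\fb{\mathfrak{b}}
\newcommand\K{\mathsf{K}}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\vep{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title[Maximal operators in nonpositive curvature]{Information cones and sharp $L^p$ bounds \\ for the Hardy--Littlewood maximal operator \\ on spaces of nonpositive curvature}
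\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complete CAT(0) space with a locally doubling measure such that balls of radius $r\geq 1$ have measure between $c\,a^r$ and $C\,b^r$, and set $\tau:=\log_ab$. We prove that if $b<a^2$ and $X$ has finite asymptotic Nagata dimension, or asymptotic rank at most two, then the centred Hardy--Littlewood maximal operator $\cM$ is bounded on $L^p(X)$ for all $p>\tau$. The index $\tau$ is optimal. Neither hyperbolicity nor any symmetry of $X$ is assumed. Without hypotheses on the dimension or on the rank, we obtain an explicit range of $p$ whenever $\tau<2/\sqrt3$. In particular, $\cM$ is bounded on $L^p$ for all $p>1$ on every Cartan--Hadamard manifold with Ricci curvature bounded from below whose balls have a uniform positive exponential rate of growth. The key step is a version of the Kunze--Stein phenomenon that involves no group. We derive it from information inequalities on flats in the asymptotic cones of $X$.
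\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $L^p$ bounds for the centred Hardy--Littlewood (HL) maximal operator on spaces of nonpositive curvature. Such bounds are available on symmetric spaces of any rank, where the proofs use the group of isometries, and on Gromov hyperbolic spaces, where they use the thinness of triangles. Our main result, Theorem~\ref{t: main}, requires neither.

Given a metric measure space $(X,d,\mu)$, with open balls $B_r(x)$, set
$$
T_rf(x):=\int_{B_r(x)}f\,d\mu
\qquad\hbox{and}\qquad
\cM f(x):=\sup_{r>0}\,\frac{T_r|f|(x)}{\mu(B_r(x))}.
$$
We always assume that $\mu$ is \emph{locally doubling}, i.e., for every $s$ the ratio $\mu(B_{2r}(x))/\mu(B_r(x))$ is bounded for $x$ in $X$ and $r\leq s$. Following \cite{CMS}, we say that $X$ has \emph{$(a,b)$-pinched exponential growth at infinity}, where $1<a\leq b$, if
\begin{equation}\label{f: pinched}
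c\,a^r\leq\mu(B_r(x))\leq C\,b^r\qquad\forall x\in X\quad\forall r\geq1,
\end{equation}
and we write $\tau:=\log_ab$.

We begin with the earlier results. On symmetric spaces of the noncompact type, J.-L.~Clerc and E.M.~Stein \cite{CS} proved that $\cM$ is bounded on $L^p$ for all $p>1$, and J.-O.~Str\"omberg \cite{Str} proved that it is of weak type $(1,1)$. Str\"omberg also found Cartan--Hadamard surfaces with curvature between $-B^2$ and $-A^2$ on which $\cM$ is unbounded on $L^p$ for $p<B/A$. If $B>2A$, then it is unbounded there for all finite $p$ \cite[Theorem~7.1]{MPSV}. After partial results of N.~Lohou\'e \cite{Lo}, the case of negative curvature was settled by N.~Chalmoukis, S.~Meda and F.~Santagati \cite{CMS}: if a Gromov hyperbolic length space satisfies \eqref{f: pinched} with $b<a^2$, then $\cM$ is of weak type $(\tau,\tau)$, and bounded on $L^p$ for $p>\tau$. As these authors point out, their theorem leaves out the symmetric spaces of higher rank.

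The results in higher rank that we know of rely on a group or on a product structure. K.~Fujiwara and A.~Nevo \cite{FN} derived maximal inequalities on groups from growth conditions and the property of rapid decay. The recent preprint \cite{DR} proves a subexponential form of rapid decay for groups acting properly and cocompactly on CAT(0) spaces of finite asymptotic Nagata dimension; for such cocompact spaces this yields Theorem~\ref{t: KS} below. Some assumption on the curvature is needed: on the group Sol condition \eqref{f: pinched} holds with $a=b$, and yet $\cM$ is unbounded on $L^p$ for all finite $p$ \cite{F}.

Denote by $\cY_{a,b}$ the class of complete CAT(0) spaces endowed with a locally doubling Borel measure that satisfies \eqref{f: pinched}. Asymptotic Nagata dimension and asymptotic rank are recalled in Section~\ref{s: back}.

\begin{theorem}\label{t: main}
Suppose that $X$ belongs to $\cY_{a,b}$. The following hold:
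\begin{enumerate}
\item[(i)] if $b<a^2$, and $X$ has finite asymptotic Nagata dimension or asymptotic rank at most $2$, then $\cM$ is bounded on $L^p(X)$ for all $p>\tau$;
\item[(ii)] if $\tau<2/\sqrt3$, then, with no further assumption on $X$, the operator $\cM$ is bounded on $L^p(X)$ whenever
$$
1-\frac1p>(2+\sqrt3)\Big(1-\frac1\tau\Big).
$$
\end{enumerate}
\end{theorem}

Str\"omberg's surfaces satisfy the geometric assumptions in (i). Hence the index $\tau$ cannot be lowered, and the conclusion fails if $b>a^2$.

Finiteness of the asymptotic Nagata dimension is preserved by quasi-isometries, products and passage to subsets. It holds for symmetric spaces, Euclidean buildings, and Cartan--Hadamard manifolds that are homogeneous or have pinched negative curvature \cite{LSc}, for buildings of any type \cite{BCGO}, and for \emph{all} Cartan--Hadamard manifolds of dimension at most three \cite{JL}. Part~(ii) implies that $\cM$ is bounded on $L^p(X)$ for every $p>1$ as soon as $r^{-1}\log\mu(B_r(x))$ has a positive limit, uniformly in $x$. Thus the theorem of Clerc and Stein is a consequence of nonpositive curvature and volume growth alone.

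Theorem~\ref{t: main} follows from the next estimate, which on symmetric spaces is a form of the Kunze--Stein phenomenon. The trivial bound is $C\,b^r$.

\begin{theorem}\label{t: KS}
Suppose that $X$ belongs to $\cY_{a,b}$. Set $\sigma:=1$ if $X$ has finite asymptotic Nagata dimension or asymptotic rank at most $2$, and $\sigma:=\sqrt3$ otherwise. Then for every $\vep>0$ there exists $C$ such that
$$
\|T_rf\|_2\leq C\,b^{(\sigma/2+\vep)r}\,\|f\|_2\qquad\forall f\in L^2(X)\quad\forall r\geq1.
$$
\end{theorem}

Two questions remain open. Because of the loss $b^{\vep r}$, we do not obtain the weak type $(\tau,\tau)$ estimate that \cite{CMS} gives in the hyperbolic case. Also, we do not know whether one may always take $\sigma=1$.

To prove Theorem~\ref{t: KS} we endow the asymptotic cones of $X$ with a function $H(q|p)$, which measures the information needed to locate $q$ when $p$ is known. We call the resulting objects \emph{information cones}. Volume growth gives $H(q|p)\leq h\,d(p,q)$, where $h:=\log b$, and the case $\sigma=1$ says that the \emph{sum} $H(q|p)+H(p|q)$ obeys the same bound. The proof has three parts:
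\begin{enumerate}
\item[(i)] the ratio of this sum to the distance is maximised on flats on which $H(q|p)$ is translation invariant, and we choose such a flat of largest dimension;
\item[(ii)] possibly after a small loss, the directions of the flat along which no new information is needed form a cone with nonempty interior;
\item[(iii)] by comparing the flat with an independent copy of itself, we can ``fold'' an extremal direction into this cone. This rests on a parallelogram inequality, Proposition~\ref{p: par}.
\end{enumerate}

Section~\ref{s: back} collects background material, and Section~\ref{s: loc} contains a localisation result. Information cones are introduced in Section~\ref{s: cones}. Parts (i) and (ii) occupy Section~\ref{s: flats}, and part (iii) Section~\ref{s: fold}. The main theorems are proved in Section~\ref{s: main}.

Logarithms are to base $2$. The letter $C$ stands for a constant that may change from line to line.

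\section{Background and preliminary results}\label{s: back}

Henceforth $X$ is a fixed space in $\cY_{a,b}$, and $h:=\log b$.

\subsection{Nonpositive curvature}
We use the following standard properties of CAT(0) spaces \cite[Chapters II.1--II.3 and II.8]{BH}. Any two points are joined by a unique geodesic $[x,y]$. The metric is convex, $d(c,\cdot)^2$ is strictly convex along geodesics, and Busemann functions are convex and $1$-Lipschitz. The Euclidean law of cosines, with the Alexandrov angle, gives a lower bound for the opposite side of a triangle. If equality holds, then the triangle is flat. Finally, the right derivative of $d(c,\cdot)$ along a unit speed geodesic is minus the cosine of its angle with the geodesic to $c$ (first variation formula).

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. If $r_n\to\infty$ and $o_n\in X$, then the \emph{asymptotic cone} $\lim_\omega(X,d/r_n,o_n)$ is a complete CAT(0) space. The \emph{asymptotic rank} of $X$ is the supremum of all $k$ such that $\BR^k$ embeds isometrically in some asymptotic cone of $X$.

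We say that $X$ has \emph{finite asymptotic Nagata dimension} if there is a constant $N$ such that, for every positive integer $m$, some cover $\cU_m$ of $X$ by nonempty sets of diameter at most $Nm$ has the property that each ball of radius $m$ meets at most $N$ of its members.

\subsection{Discretisation}
By local doubling and \eqref{f: pinched}, the measures of the balls of radius $1/2$ are bounded from below. Hence every $1$-separated subset $\fD$ of $X$ satisfies
\begin{equation}\label{f: count}
|\fD\cap B_r(x)|\leq C\,2^{hr}\qquad\forall x\in X\quad\forall r>0.
\end{equation}
We fix a maximal $1$-separated set $\fD$, and put
$$
E_r:=\{(x,y)\in\fD\times\fD:d(x,y)\leq r\}.
$$
For $E\subseteq E_r$, we denote by $\|E\|$ the norm on $\ell^2(\fD)$ of the operator with kernel $\mathbf 1_E$.

\begin{lemma}\label{l: rank}
The asymptotic rank of $X$ is finite.
\end{lemma}

\begin{proof}
This is close to \cite[Theorem~C]{Kl}; here is a direct argument. Suppose that $\BR^k$ embeds in an asymptotic cone, and let $\vep>0$. Approximate in $X$ a finite $\vep$-net of $[-2,2]^k$, and apply Kirszbraun's theorem for maps from Euclidean space to complete CAT(0) spaces \cite{LS}. We obtain, for arbitrarily large $r$, a $(1+\vep)$-Lipschitz map $\Phi:\BR^k\to X$ such that $d(\Phi(x),\Phi(y))\geq|x-y|-C\vep r$ on $[-2r,2r]^k$.

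For $i\neq j$ the quantity $(1+\vep)\sqrt2-d(\Phi(x+e_i),\Phi(x+e_j))$ is nonnegative. Its sum along any progression of step $e_j-e_i$ in $\mathbb Z^k\cap[-r,r]^k$ is at most $C_k\vep r$, so its mean over this set is at most $C_k\vep$. If $\vep$ is small, then for some $x$ the points $\Phi(x+e_1),\dots,\Phi(x+e_k)$ are $1$-separated. They lie in $B_2(\Phi(x))$, and \eqref{f: count} bounds $k$.
\end{proof}

\subsection{Kolmogorov complexity}
We use Kolmogorov complexity purely as a counting device. Identify $\fD$ with $\mathbb N$. Fix an oracle that, given $x,y$ in $\fD$ and an integer $m$, returns $\lceil d(x,y)\rceil$, the finite set $\fD\cap B_m(x)$, and the set of points of $\fD$ within distance $1$ of $[x,y]$. If $X$ has finite asymptotic Nagata dimension, we also mark a point of $\fD$ within distance $1$ of each member of $\cU_m$, and let the oracle list the marked points of the members that meet $B_m(x)$. All algorithms have access to the oracle.

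For finite objects $x$ and $z$, let $\K(x|z)$ be the length of a shortest program that produces $x$ from $z$. We need the following facts \cite[Chapters~1 and~2]{SUV}:
\begin{enumerate}
\item[(K1)] fewer than $2^{m+1}$ objects $x$ satisfy $\K(x|z)\leq m$, and this relation among $x$, $z$ and $m$ is enumerable;
\item[(K2)] if $x$ belongs to a finite set $S$ that a fixed algorithm enumerates from $z$ and $m$ further bits, then $\K(x|z)\leq\log|S|+O(m+1)$;
\item[(K3)] up to $O(1)$, complexity is not affected by reordering or repeating the entries of a tuple, and $\K(x|y,z)\leq\K(x|z)\leq\K(x,y|z)$;
\item[(K4)] $\K(x,y|z)=\K(x|z)+\K(y|x,z)+O\big(\log(2+\K(x,y|z))\big)$.
\end{enumerate}
By (K2) and \eqref{f: count}, if $x,y,w\in\fD$ and $w$ is within distance $1$ of $[x,y]$, then
\begin{equation}\label{f: K}
\begin{aligned}
\K(y|x)&\leq h\,d(x,y)+C\log(2+d(x,y)),\\
\K(w|x,y)&\leq C\log(2+d(x,y)).
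\end{aligned}
\end{equation}

\section{Localisation}\label{s: loc}

We show that $\|E\|$ is detected by a single pair of points. The proof begins with a quantitative form of operator norm localisation \cite{CTWY}. For the related Property~A of cocompact CAT(0) spaces, see \cite{LI}.

\begin{proposition}\label{p: loc}
For every $\vep>0$ there exists $R$ such that the following holds for all large integers $r$. For every nonempty $E\subseteq E_r$ and every string $z$, there exist $c$ in $\fD$ and $(x,y)$ in $E$ such that $d(c,x)\leq Rr$ and
$$
\K(y|x,c,z)+\K(x|y,c,z)\geq2\log\|E\|-\vep r.
$$
\end{proposition}

\begin{proof}
\textbf{Step I: a random walk towards $x$.}
Let $\chi(x)=(\chi_c(x))_{c\in\fD}$ be the normalisation in $\ell^2(\fD)$ of the vector $((2-d(x,c))^+)_{c\in\fD}$. This vector has norm at least $1$ and boundedly many nonzero entries. Hence $\chi$ is Lipschitz, so that $\ip{\chi(x)}{\chi(y)}\geq1-C\,d(x,y)^2$.

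If $d(c,x)\geq3$, denote by $x^c$ the point of $[c,x]$ at distance $3$ from $c$. Fix $o$ in $\fD$. For $x$ in $\fD$, consider the Markov chain on $\fD$ that starts at $o$, jumps from $c$ to $c'$ with probability $\chi_{c'}(x^c)^2$, and stops when $d(c,x)<3$. Each jump reduces the distance from $x$ by at least $1$.

Let $R$ be a large integer. For a finite sequence $\pi$ in $\fD$ with last point $c(\pi)$, let $w_x(\pi)$ be the square root of the probability that the chain begins with $\pi$ if $d(c(\pi),x)\leq Rr$, and $0$ otherwise. The chain spends at most $Rr+1$ steps within distance $Rr$ of $x$, whence
\begin{equation}\label{f: w1}
\sum_\pi w_x(\pi)^2\leq Rr+1.
\end{equation}
Suppose that $d(x,y)\leq r$ and $d(c,x)>(R-1)r$. By convexity of the metric, $d(x^c,y^c)\leq6r/d(c,x)$, so that
$$
\sum_{c'}\chi_{c'}(x^c)\,\chi_{c'}(y^c)\geq1-\frac{Cr^2}{d(c,x)^2}.
$$
We iterate this inequality, retaining only the sequences $\pi$ that end at their first point within distance $(R-1)r$ of $x$. This gives
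\begin{equation}\label{f: w2}
\sum_\pi w_x(\pi)\,w_y(\pi)\geq\prod_{j\geq(R-1)r}\Big(1-\frac{Cr^2}{j^2}\Big)\geq2^{-\vep r/4},
\end{equation}
provided that $R$ is large in terms of $\vep$.

\textbf{Step II: choice of the pair.}
Set $E^c:=\{(x,y)\in E:d(c,x)\leq Rr\}$. For nonnegative $f$ and $g$, the estimates \eqref{f: w2} and \eqref{f: w1} and the Cauchy--Schwarz inequality yield
\begin{align*}
2^{-\vep r/4}\sum_{(x,y)\in E}f(x)g(y)
&\leq\sum_\pi\|E^{c(\pi)}\|\,\|f\,w_\cdot(\pi)\|_2\,\|g\,w_\cdot(\pi)\|_2\\
&\leq(Rr+1)\,\sup_c\|E^c\|\,\|f\|_2\,\|g\|_2.
\end{align*}
Thus, if $r$ is large, then $\|E^c\|\geq2^{-\vep r/3}\|E\|$ for some $c$. Split $E^c$ according to the values $i$ of $\K(y|x,c,z)$ and $j$ of $\K(x|y,c,z)$. By \eqref{f: K} there are at most $Cr^2$ nonempty pieces. By (K1) and Schur's test, the piece $(i,j)$ has norm at most $2^{1+(i+j)/2}$. Any pair in the piece of largest norm has the required property.
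\end{proof}

\section{Information cones}\label{s: cones}

Suppose that $r_n\to\infty$, $o_n\in\fD$, and that $z_n$ are strings such that
\begin{equation}\label{f: data}
\log(2+\K(o_n|z_n))=o(r_n).
\end{equation}
Each point of $Y:=\lim_\omega(X,d/r_n,o_n)$ is represented by a sequence $(x_n)$ in $\fD$ with $d(x_n,o_n)=O(r_n)$. For a nonempty finite subset $P$ of $Y$, represented by tuples $P_n$, set
$$
H(P):=\lim_\omega\,\frac{\K(P_n|z_n)-\K(o_n|z_n)}{r_n}.
$$
By \eqref{f: K} and \eqref{f: data}, the error term in (K4) is $o(r_n)$ for such tuples. It follows that $H(P)$ is finite, independent of the representatives, and $h$-Lipschitz in each point of $P$.

\begin{definition}
We call $(Y,d,H)$ the \emph{information cone} with data $(r_n,o_n,z_n)$. Denoting unions by commas, we set, for nonempty finite sets $P$, $Q$, $S$ and points $p$, $q$,
\begin{gather*}
H(P|Q):=H(P,Q)-H(Q),\qquad I(P;Q|S):=H(P|S)-H(P|Q,S),\\
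\rho(p,q):=H(q|p)+H(p|q).
\end{gather*}
\end{definition}

By (K4), $H(P|Q)=\lim_\omega\K(P_n|Q_n,z_n)/r_n$. Hence $H(P|Q)\geq0$ and $I(P;Q|S)\geq0$, so that the usual rules for conditional entropy and conditional mutual information apply. In particular $\rho$ is a pseudometric. By \eqref{f: K},
\begin{equation}\label{f: H}
H(q|p)\leq h\,d(p,q)\qquad\hbox{and}\qquad H(w|p,q)=0\quad\forall w\in[p,q].
\end{equation}

The first lemma says that information cones are stable under rescaling and limits.

\begin{lemma}\label{l: limit}
Suppose that the finite sets $S_j$ increase to $S$, that $G_j$ maps $S_j$ to an information cone $Y_j$, and that $\la_j>0$. Assume that $\la_jd(G_j(s),G_j(t))$ is bounded in $j$ for all $s$ and $t$. Then there exist an information cone $Y$ and a map $G:S\to Y$ such that
\begin{align*}
d(G(s),G(t))&=\lim_\omega\la_j\,d(G_j(s),G_j(t)),\\
H(G(P)|G(Q))&=\lim_\omega\la_j\,H(G_j(P)|G_j(Q))
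\end{align*}
for all $s,t$ in $S$ and all nonempty finite subsets $P,Q$ of $S$.
\end{lemma}

\begin{proof}
Let $Y_j$ have data $(r_{j,n},o_{j,n},z_{j,n})$, let $x_{j,n}:S_j\to\fD$ represent $G_j$, and fix $s_0$ in $S_1$. Choose $n=n(j)$ such that $r'_j:=r_{j,n}/\la_j$ is at least $j\log(2+\K(x_{j,n}(s_0)|z_{j,n}))$, and such that the finitely many distances and conditional complexities associated to $x_{j,n}$, divided by $r'_j$, are within $1/j$ of $\la_j$ times the corresponding quantities in $Y_j$. Take the cone with data $(r'_j,x_{j,n(j)}(s_0),z_{j,n(j)})$, and let $G(s)$ be represented by $x_{j,n(j)}(s)$.
\end{proof}

We shall apply this lemma to countable dense subsets of Euclidean domains, and extend the resulting Lipschitz maps by continuity without further comment.

Suppose that $S$ is finite and that $G:S\to Y$ is represented by $x_n:S\to\fD$. Denote by $\cT_n$ the set of all maps $x':S\to\fD$ such that
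\begin{equation}\label{f: type}
\begin{aligned}
\lceil d(x'(s),x'(t))\rceil&=\lceil d(x_n(s),x_n(t))\rceil,\\
\K(x'(P)|x'(Q),z_n)&\leq\K(x_n(P)|x_n(Q),z_n)
\end{aligned}
\end{equation}
for all $s,t\in S$ and $P,Q\subseteq S$, with $Q$ possibly empty. This set is finite and contains $x_n$. By (K1) and \eqref{f: data}, it can be enumerated from $z_n$ and $o(r_n)$ bits. This device comes from \cite{HRSV}, and the next lemma is a form of the copying trick of information theory \cite{ZY}.

\begin{lemma}\label{l: copy}
Suppose that $\emptyset\neq S_0\subseteq S$. There exists $G':S\to Y$ that agrees with $G$ on $S_0$, has the same mutual distances as $G$, and satisfies $H(G'(P))=H(G(P))$ for all nonempty $P\subseteq S$ and $I(G(S);G'(S)|G(S_0))=0$.
\end{lemma}

\begin{proof}
By (K2), the number of elements of $\cT_n$ that agree with $x_n$ on $S_0$ has logarithm at least $\K(x_n|x_n(S_0),z_n)-o(r_n)$. By (K1), one of them, $x'_n$ say, satisfies $\K(x'_n|x_n,z_n)\geq\K(x_n|x_n(S_0),z_n)-o(r_n)$. Let $G'$ be represented by $(x'_n)$. Then, by \eqref{f: type},
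$$
H(G'(S)|G(S))\geq H(G(S)|G(S_0))\geq H(G'(S)|G(S_0))\geq H(G'(S)|G(S)).
$$
Equality holds throughout. This gives the last assertion, and $H(G'(S))=H(G(S))$. Finally, $H(G'(P))$ and $H(G'(S)|G'(P))$ do not exceed the corresponding quantities for $G$ and have the same sum, so they are equal to them.
\end{proof}

\section{Flats in information cones}\label{s: flats}

\begin{definition}
A \emph{profile} of dimension $k\geq1$ is a positively homogeneous function $\ga:\BR^k\to[0,\infty)$ for which there is an isometric embedding $F$ of $\BR^k$ in an information cone such that
$$
H(F(y)|F(x))=\ga(y-x)\qquad\forall x,y\in\BR^k.
$$
We say that $F$ \emph{realises} $\ga$, and we set
\begin{gather*}
\rho_\ga(x):=\ga(x)+\ga(-x),\qquad\Lambda_\ga(x):=\ga(-x)-\ga(x),\\
Z_\ga:=\{x:\ga(x)=0\},\qquad m(\ga):=\max_{|v|=1}\rho_\ga(v).
\end{gather*}
\end{definition}

A profile is subadditive, and $\ga(x)\leq h|x|$. Thus $\rho_\ga$ is a seminorm and $Z_\ga$ is a closed convex cone. Since $\Lambda_\ga(y-x)=H(F(x))-H(F(y))$, the function $\Lambda_\ga$ is linear. The example to keep in mind is a product of two homogeneous trees with growth exponents $h_1$ and $h_2$. There $\ga(x)=h_1x_1^++h_2x_2^+$ is a profile, and $Z_\ga$ is the quadrant that points towards the root in both factors.

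Denote by $\phi_k$ the supremum of $m(\ga)$ over the profiles of dimension $k$, with $\phi_k:=-\infty$ if there are none, and write $\phi:=\phi_1$. By Lemma~\ref{l: limit}, the supremum is attained when such profiles exist. Restrictions of profiles to subspaces are profiles, so $\phi_k\geq\phi_{k+1}$. By Lemma~\ref{l: rank}, $\phi_k=-\infty$ for large $k$. We call a profile $\ga$ of dimension $k$ \emph{rigid} if $m(\ga)>\phi_{k+1}$.

\begin{lemma}\label{l: diff}
Suppose that $F$ is an isometric embedding of an open convex set $\Omega\subseteq\BR^k$ in an information cone. The following hold:
\begin{enumerate}
\item[(i)] for almost every $x$ there is a profile $\ga_x$, the \emph{differential} of $F$ at $x$, such that $H(F(x+w)|F(x+u))=\ga_x(w-u)+o(|u|+|w|)$;
\item[(ii)] if $\rho(F(y),F(y'))>\psi\,|y-y'|$ for some $y\neq y'$, then $m(\ga_x)>\psi$ on a set of positive measure.
\end{enumerate}
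\end{lemma}

\begin{proof}
The map $F$ is Lipschitz for the pseudometric $\rho$. By Kirchheim's theorem \cite[Theorem~2]{Ki}, for almost every $x$ there is a seminorm $\rho_x$ such that $\rho(F(x+u),F(x+w))=\rho_x(w-u)+o(|u|+|w|)$. By Rademacher's theorem, $H\circ F$ is differentiable almost everywhere. Since $2H(q|p)=\rho(p,q)+H(q)-H(p)$, the expansion in (i) follows. Lemma~\ref{l: limit}, applied to $G_j(u):=F(x+u/j)$ and $\la_j:=j$, shows that $\ga_x$ is a profile.

The assumption in (ii) persists under small translations of $[y,y']$. For almost every translate, the $\rho$-length of its image is the mean of $\rho_x(y'-y)$ along it. Fubini's theorem gives (ii).
\end{proof}

The case $k=1$ shows that in every information cone
\begin{equation}\label{f: phi}
\rho(p,q)\leq\phi\,d(p,q).
\end{equation}
The next lemma is an analogue of the fact that geodesics extend along flats of top dimension (cf.\ \cite{Kl}).

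\begin{lemma}\label{l: eik}
Suppose that $F$ is an isometric embedding of $\BR^k$ in an information cone $Y$, that $c\in Y$, and set $D:=d(c,F(\cdot))$. Assume that $F$ has a rigid differential $\ga$ at $x_0$, and that $D$ is positive and differentiable at $x_0$. Then $|\nabla D(x_0)|=1$. If, in addition, $H(c|F(x_0))=0$, then $-\nabla D(x_0)\in Z_\ga$.
\end{lemma}

\begin{proof}
Assume that $x_0=0$, and set $\xi:=\nabla D(0)$. Clearly $|\xi|\leq1$. Suppose that $|\xi|<1$, and set $e:=(-\xi,\sqrt{1-|\xi|^2})\in\BR^{k+1}$. For $x\in\BR^k$, $t\geq0$ and large $j$, let $G_j(x+te)$ be the point of $[F(x/j),c]$ at distance $t/j$ from $F(x/j)$. Let $G$ be the limit given by Lemma~\ref{l: limit}, with $\la_j:=j$. We claim that $G$ is an isometric embedding of the closed upper half-space.

After rescaling by $j$, the comparison triangle of $F(x/j)$, $F(y/j)$ and $c$ has base $|x-y|$. Its other two sides tend to infinity, and their difference tends to $\ip{\xi}{y-x}$. Thus the CAT(0) inequality gives
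$$
d(G(x+se),G(y+te))\leq|x+se-y-te|.
$$
Since $D$ is convex and differentiable at $0$, its directional derivatives at $x/j$ converge to those at $0$ \cite[Theorem~24.5]{R}. By the first variation formula, the cosine of the angle at $F(x/j)$ between $c$ and $F(y/j)$ tends to $\ip{e}{y-x}/|y-x|$. Hence the law of cosines gives $d(G(x+se),G(y))\geq|x+se-y|$. Therefore $G$ is $1$-Lipschitz and preserves the distances from boundary points, so it is isometric on every segment that starts at the boundary. Any two points at different heights lie on such a segment, and the claim follows by continuity.

The restriction of $G$ to $\BR^k$ realises $\ga$. Let $v$ be a unit vector with $\rho_\ga(v)=m(\ga)$. For large $t$,
$$
\rho(G(e),G(e+tv))\geq t\,m(\ga)-4h>t\,\phi_{k+1}.
$$
By Lemma~\ref{l: diff}~(ii), this contradicts the definition of $\phi_{k+1}$. Thus $|\xi|=1$.

By the first variation formula, the ray $t\mapsto F(-t\xi)$ makes angle zero with $[F(0),c]$. Hence $F(-t\xi)$ is within $o(t)$ of a point $q_t$ of this segment. If $H(c|F(0))=0$, then $H(q_t|F(0))=0$ by \eqref{f: H}, and so $\ga(-\xi)=0$.
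\end{proof}

\begin{proposition}\label{p: cone}
For every $\vep>0$ there is a rigid profile $\ga$ such that $m(\ga)>\phi-\vep$ and $Z_\ga$ has nonempty interior. If $X$ has finite asymptotic Nagata dimension, then there is such a profile with $m(\ga)=\phi$.
\end{proposition}

\begin{proof}
Let $k$ be the largest integer such that $\phi_k=\phi$.

\textbf{Step I: producing null directions.}
Suppose that $F$ embeds $\BR^k$ isometrically in an information cone containing a point $c$, and that $\Omega$ is a set of positive measure on which $\ga_x$ is rigid and $H(c|F(x))=0$. We claim that \emph{for every proper subspace $L$ there exists $x$ in $\Omega$ such that $Z_{\ga_x}\not\subseteq L$.} Indeed, let $D$ be as in Lemma~\ref{l: eik}, and let $e\neq0$ be orthogonal to $L$. Since $D^2$ is strictly convex, $\partial_eD$ vanishes at most once on each line parallel to $e$. Thus $\nabla D(x)\notin L$ almost everywhere, and Lemma~\ref{l: eik} applies.

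\textbf{Step II: finite dimension.}
Let $F$ realise a profile $\ga$ of dimension $k$ with $m(\ga)=\phi$, in a cone with data $(r_n,o_n,z_n)$, and let $(y_n)$ represent $F(0)$. Let $c_n$ be the marked point of a member of $\cU_{\lceil2r_n\rceil}$ that contains $y_n$. Then $(c_n)$ represents a point $c$ of the cone. If $d(x_n,y_n)<2r_n$, then $\K(c_n|x_n)=O(\log r_n)$ by (K2). Hence $H(c|F(x))=0$ when $|x|<1$. All the differentials of $F$ are equal to $\ga$, which is rigid. By Step~I, the convex cone $Z_\ga$ lies in no proper subspace, so it has nonempty interior.

\textbf{Step III: the general case.}
Set $\psi:=\max(\phi-\vep,\phi_{k+1})$. Among the profiles of dimension $k$ with $m(\ga)>\psi$, choose one for which the span $L$ of $Z_\ga$ has the largest dimension. Choose a unit vector $v$ and $\de>0$ such that $\rho_\ga(v)-2\de>\psi$, and let $R$ correspond to $\de$ in Proposition~\ref{p: loc}.

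Let $F$ realise $\ga$, let $S$ be a finite subset of $\BR^k$ containing $0$ and $v$, and let $x_n$ and $\cT_n$ be associated to $F|_S$ as in \eqref{f: type}. Set $E:=\{(x'(0),x'(v)):x'\in\cT_n\}$, and denote by $E'$ and $E''$ the two projections of $E$. Then $\|E\|^2\geq|E|^2/(|E'|\,|E''|)$. We bound $|E|$ from below by (K2), and $|E'|$ and $|E''|$ from above by (K1), and obtain
$$
2\log\|E\|\geq2\K(x_n(0),x_n(v)|z_n)-\K(x_n(0)|z_n)-\K(x_n(v)|z_n)-o(r_n).
$$
Divided by $r_n$, the right hand side tends to $\rho_\ga(v)$ along $\omega$. Proposition~\ref{p: loc}, with $r=\lceil2r_n\rceil$, provides for $\omega$-almost every $n$ a point $c_n$ and a pair in $E$, which comes from some $x'_n$ in $\cT_n$. In the cone with data $(r_n,c_n,(c_n,z_n))$, these represent a point $c$ and an isometric embedding $F'$ of $S$ such that, for all $x$ and $y$,
\begin{gather*}
d(c,F'(0))\leq2R,\qquad H(c|F'(x))=0,\qquad H(F'(y)|F'(x))\leq\ga(y-x),\\
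\rho(F'(0),F'(v))\geq\rho_\ga(v)-2\de.
\end{gather*}
Since $R$ does not depend on $S$, Lemma~\ref{l: limit} gives $c$ and $F'$ with the same properties on all of $\BR^k$. The differentials $\ga_x$ of $F'$ satisfy $\ga_x\leq\ga$, so that $Z_{\ga_x}\supseteq Z_\ga$. By Lemma~\ref{l: diff}~(ii), $m(\ga_x)>\psi$ on a set of positive measure. If $L\neq\BR^k$, then Step~I contradicts the choice of $\ga$.
\end{proof}

\section{Folding}\label{s: fold}

\subsection{A parallelogram inequality}
Consider a flat parallelogram whose two sides at one vertex carry independent information. We show that, on average over the scales, the other two sides together are at least as long for $\rho$.

\begin{proposition}\label{p: par}
Suppose that $(A_s)_{s\geq0}$ and $(B_t)_{t\geq0}$ are geodesics of constant, possibly zero, speed issuing from a point $y$ of an information cone. Assume that:
\begin{enumerate}
\item[(i)] $H(A_{s'}|A_s)$ and $H(B_{t'}|B_t)$ are positively homogeneous functions of $s'-s$ and $t'-t$, respectively;
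\item[(ii)] $I(P;Q|y)=0$ for all finite subsets $P$ of $A$ and $Q$ of $B$;
\item[(iii)] for each $\la>0$ there is a point $U_\la$ that belongs to $[A_s,B_t]$ whenever $1/s+1/t=1/\la$.
\end{enumerate}
If $\rho(A_\la,U_\la)+\rho(U_\la,B_\la)\leq\theta\la$ for all $\la>0$, then $\rho(A_1,y)+\rho(y,B_1)\leq\theta$.
\end{proposition}

\begin{proof}
\textbf{Step I: a measure on the quadrant.}
Let $s\leq s'$, and let $Q$ be a finite subset of $B$. By (ii), \eqref{f: H} and (i), in this order,
$$
H(A_{s'}|A_s,y,Q)=H(A_{s'}|A_s,y)=H(A_{s'}|y)-H(A_s|y)=H(A_{s'}|A_s).
$$
This is the Markov property
\begin{equation}\label{f: Markov}
I(A_{s'};y,Q|A_s)=0.
\end{equation}
It also holds with $A$ and $B$ interchanged. Set $\kappa(s,t):=H(y|A_s,B_t)$. By \eqref{f: H} and \eqref{f: Markov},
$$
\kappa(s',t)=H(A_s,y|A_{s'},B_t)=H(A_s|A_{s'},B_t)+\kappa(s,t).
$$
Thus the increment of $\kappa$ over the rectangle $(s,s']\times(t,t']$ is
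\begin{equation}\label{f: rect}
H(A_s|A_{s'},B_{t'})-H(A_s|A_{s'},B_t).
\end{equation}
This is nonnegative, because the second term equals $H(A_s|A_{s'},B_t,B_{t'})$ by the Markov property of $B$. Furthermore $\kappa$ is continuous and $0\leq\kappa(s,t)\leq C\min(s,t)$. Hence there is a Borel measure $\nu$ on $(0,\infty)^2$ such that $\kappa(s,t)=\nu((0,s]\times(0,t])$, and
\begin{equation}\label{f: strip}
C_0:=\nu(\{\min(s,t)<2\})<\infty.
\end{equation}

\textbf{Step II: a lower bound for the mutual information.}
Fix $\la$, write $U$ for $U_\la$, and set
$$
\Delta_\la:=\{(s,t):s>\la,\ t>\la,\ 1/s+1/t>1/\la\}.
$$
We claim that
\begin{equation}\label{f: Delta}
I(A_\la;B_\la|U)\geq\nu(\Delta_\la).
\end{equation}
For $s>\la$ define $s^*$ by $1/s+1/s^*=1/\la$, and set $f(s):=I(A_s;B_\la|U)$. By (iii) and \eqref{f: H}, $H(U|A_s,B_{s^*})=0$. Hence, if $\la<s<u$, then
$$
I(A_u;B_\la|A_s,U)\leq I(A_u;B_\la,B_{s^*},U|A_s)=I(A_u;B_\la,B_{s^*}|A_s)=0,
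$$
by \eqref{f: Markov}. Expanding $I(A_s,A_u;B_\la|U)$ in two ways, we find that
\begin{align*}
f(s)-f(u)&=I(A_s;B_\la|A_u,U)\\
&=H(A_s|A_u,U)-H(A_s|A_u,U,B_\la)\\
&\geq H(A_s|A_u,B_{u^*})-H(A_s|A_u,B_\la)\\
&=\nu\big((s,u]\times(\la,u^*]\big);
\end{align*}
the last equality is \eqref{f: rect}. Sum this over a partition $\la<s_0<\dots<s_m$, and recall that $f(s_m)\geq0$. As $s_0\to\la$, $s_m\to\infty$ and the mesh tends to $0$, each point of $\Delta_\la$ is eventually covered by the rectangles. Fatou's lemma and the continuity of $H$ give \eqref{f: Delta}.

\textbf{Step III: averaging over the scales.}
For any three points, the definitions give
$$
\rho(p,w)+\rho(w,q)-\rho(p,q)=2I(p;q|w)+2H(w|p,q).
$$
Apply this to $p=A_\la$ and $q=B_\la$, once with $w=U_\la$ and once with $w=y$, and subtract. By (i), (ii) and \eqref{f: Delta},
\begin{equation}\label{f: scale}
\la\,\big[\theta-\rho(A_1,y)-\rho(y,B_1)\big]\geq2\nu(\Delta_\la)-2\nu((0,\la]^2).
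\end{equation}
Integrate over $[1,T]$ against $d\la/\la^2$. A point $(s,t)$ belongs to $(0,\la]^2$ when $\la\geq\max(s,t)$. Its contribution to the integral of $\nu((0,\la]^2)$ is therefore at most $1/\max(s,t,1)$, and vanishes if $\min(s,t)>T$. It belongs to $\Delta_\la$ when $st/(s+t)<\la<\min(s,t)$. If $2\leq\min(s,t)\leq T$, this interval lies in $[1,T]$, and the contribution to the integral of $\nu(\Delta_\la)$ is
$$
\frac1s+\frac1t-\frac1{\min(s,t)}=\frac1{\max(s,t)}.
$$
By \eqref{f: strip}, the integral of the right hand side of \eqref{f: scale} is thus at least $-2C_0$. We divide by $\ln T$ and let $T\to\infty$.
\end{proof}

\subsection{Folding a direction}
In a Euclidean building, the set $V$ below consists of images of $v$ under elements of the Weyl group.

\begin{proposition}\label{p: fold}
Suppose that $\ga$ is a rigid profile of dimension $k$ and that $v$ is a unit vector. There exists a nonempty compact set $V$ of unit vectors such that the function $g(x):=\min_{u\in V}\ip ux$ has the following properties:
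\begin{enumerate}
\item[(i)] $g(x)=\ip vx$ for all $x$ in $Z_\ga$;
\item[(ii)] if $x\in Z_\ga$, $t>0$ and $g(x+tv)=\ip v{x+tv}$, then $x+tv\in Z_\ga$;
\item[(iii)] if $u\in V$, $g(x)=\ip ux$ and $\de>0$, then
\begin{equation}\label{f: fold1}
\rho_\ga(x-\de u)+\de\rho_\ga(v)\leq\de\rho_\ga(u)+\phi\,|x-\de u|,
\end{equation}
and, if $x$ belongs to $Z_\ga$, also
\begin{equation}\label{f: fold2}
\rho_\ga(x-\de u)+\de\rho_\ga(v)\leq\de\rho_\ga(u)+\rho_\ga(x-\de v).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step I: two independent flats.}
Exhaust by finite sets $S\ni0$ a countable dense subset of $\BR^k$ whose intersection with $Z_\ga$ is dense in $Z_\ga$. Apply Lemma~\ref{l: copy} to the restriction to $S$ of a map $F$ realising $\ga$, with $S_0:=S\cap Z_\ga$, and note that $H(F(S_0)|F(0))=0$. By Lemma~\ref{l: limit}, we obtain two maps $F$ and $F'$ into one information cone that realise $\ga$, agree on $Z_\ga$, and satisfy
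\begin{equation}\label{f: indep}
I(F(P);F'(Q)|y)=0
\end{equation}
for all finite $P$ and $Q$, where $y:=F(0)$. Apply Lemma~\ref{l: limit} once more, to the pair $F(\cdot/j)$, $F'(\cdot/j)$, with $\la_j:=j$. These properties are preserved, and now $d(F(x),F'(x'))$ is given by the Euclidean law of cosines, with an angle that depends only on the directions of $x$ and $x'$. Consequently, any ray from $y$ in $F$ and any ray from $y$ in $F'$ span a flat sector, possibly reduced to a half-line or a line.

\textbf{Step II: the set $V$.}
Let $\fb(q):=\lim_{t\to\infty}\big(d(q,F'(tv))-t\big)$. The function $\fb\circ F$ is convex and, by Step~I, positively homogeneous. By Lemma~\ref{l: eik}, it is a limit of convex functions whose gradients have unit length almost everywhere, so it has the same property \cite[Theorem~24.5]{R}. Let $-V$ be the closure of the set of its gradients of unit length. Then $\fb\circ F=-g$. Since $\fb(F'(x))=-\ip vx$, property (i) follows.

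Observe that \emph{for each $q$ and $t>0$ there is at most one point at distance $t$ from $q$ where $\fb$ equals $\fb(q)-t$.} Otherwise the midpoint of two such points would be at distance less than $t$ from $q$, and $\fb$ would be at most $\fb(q)-t$ there, which is impossible.

Under the assumptions of (ii), both $F(x+tv)$ and $F'(x+tv)$ have this property for $q=F(x)=F'(x)$. Hence they coincide, and \eqref{f: indep} gives $\ga(x+tv)=H(F(x+tv)|y)=0$. This proves (ii).

\textbf{Step III: proof of (iii).}
Since $g\leq\ip u\cdot$ and $g$ is $1$-Lipschitz, $g(x-\de u)=g(x)-\de$. Set
$$
A_s:=F(s(x-\de u))\qquad\hbox{and}\qquad B_t:=F'(t\de v).
$$
Let $U_\la$ be the vector sum of $A_\la$ and $B_\la$ in the flat sector spanned by $A$ and $B$. The assumptions (i)--(iii) of Proposition~\ref{p: par} hold. Both $U_\la$ and $F(\la x)$ are at distance $\la\de$ from $A_\la$, and at both points $\fb$ equals $\fb(A_\la)-\la\de$. Therefore $U_\la=F(\la x)$, and
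$$
\rho(A_\la,U_\la)=\la\de\rho_\ga(u).
$$
Moreover $d(U_\la,B_\la)=\la|x-\de u|$, so that $\rho(U_\la,B_\la)\leq\la\phi|x-\de u|$ by \eqref{f: phi}. If $x\in Z_\ga$, then $U_\la=F'(\la x)$, so that $\rho(U_\la,B_\la)=\la\rho_\ga(x-\de v)$. Proposition~\ref{p: par} now gives \eqref{f: fold1} and \eqref{f: fold2}.
\end{proof}

\begin{theorem}\label{t: phi}
With $\sigma$ as in Theorem~\ref{t: KS}, we have $\phi\leq\sigma h$.
\end{theorem}

\begin{proof}
Let $\ga$ be as in Proposition~\ref{p: cone}, and drop the subscript from $\rho_\ga$, $\Lambda_\ga$ and $Z_\ga$. It suffices to prove that $m(\ga)\leq\sigma h$. Fix a closed ball contained in $Z$, with centre $\eta$ and radius $\varrho>0$. If $V$ is associated to $v$ by Proposition~\ref{p: fold}, then $\ip{u-v}\cdot\geq0$ on $Z$ for each $u$ in $V$, whence
\begin{equation}\label{f: mono}
\ip{u-v}\eta\geq\varrho\,|u-v|\qquad\forall u\in V.
\end{equation}
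Since $g(\eta)=\ip v\eta$, it also follows that $v\in V$.

\textbf{Step I: finite asymptotic Nagata dimension.}
Here we may assume that $m(\ga)=\phi$. Among the unit vectors with $\rho(v)=\phi$, choose one that maximises $\ip v\eta$. A linear functional that supports the seminorm $\rho$ at $v$ has norm at most $\phi$ and value $\phi$ at $v$. Hence $\rho\geq\phi\ip v\cdot$. Let $u\in V$ satisfy $g(v)=\ip uv$. By \eqref{f: fold1}, with $x=v$,
$$
\de\,(\phi-\rho(u))\leq\phi\,\big(|v-\de u|-\ip v{v-\de u}\big)=O(\de^2).
$$
Letting $\de\to0$, we get $\rho(u)=\phi$. The choice of $v$ and \eqref{f: mono} force $u=v$. Then Proposition~\ref{p: fold}~(ii), with $x=0$ and $t=1$, shows that $v\in Z$. Therefore $m(\ga)=\ga(-v)\leq h$.

\textbf{Step II: folding at the boundary of $Z$.}
Suppose that $v$ is a unit vector not in $Z$. Let $t_0>0$ be the largest number such that $w:=\eta+t_0v$ belongs to $Z$. We claim that
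\begin{equation}\label{f: u}
g(w)=\ip uw=\ip vw\qquad\hbox{for some $u\in V\setminus\{v\}$.}
\end{equation}
Indeed, if $t>t_0$, then by Proposition~\ref{p: fold}~(ii) some $u_t$ in $V$ satisfies $\ip{u_t-v}{\eta+tv}<0$. By \eqref{f: mono},
$$
\varrho\,|u_t-v|<t\,(1-\ip{u_t}v)=t\,|u_t-v|^2/2,
$$
so that $|u_t-v|>2\varrho/t$. Any limit point $u$ of $u_t$ as $t\to t_0$ satisfies \eqref{f: u}.

\textbf{Step III: asymptotic rank at most $2$.}
Here $\ga$ has dimension at most $2$. Among the unit vectors with $\rho(v)=m(\ga)$, choose one that maximises $\ip v\eta$. Since $\rho$ is even, $\ip v\eta\geq0$. Suppose that $v\notin Z$, and let $w$ and $u$ be as in Step~II. Both $w$ and $u+v$ are orthogonal to $u-v$, and $\ip{u+v}w\geq2t_0$. Hence $w=\de(u+v)$ for some $\de>0$, and \eqref{f: fold2} reads $\rho(v)\leq\rho(u)$. By \eqref{f: mono}, this contradicts the choice of $v$. Thus $v\in Z$, and $m(\ga)\leq h$.

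\textbf{Step IV: the general case.}
Let $M\leq h$ be the maximum of $\ga$ on the unit sphere. Among the unit vectors with $\ga(-v)=M$, choose one that maximises $\ip v\eta$. Suppose that $v\notin Z$, and apply \eqref{f: fold2} with $x=w$, $\de=t_0$ and $u$ as in Step~II. Since $\rho\geq\Lambda$, with equality at $\eta=w-t_0v$, we get
$$
t_0\,(\rho(u)-\rho(v))\geq\rho(w-t_0u)-\rho(\eta)\geq t_0\,\Lambda(v-u).
$$
As $\rho(x)+\Lambda(x)=2\ga(-x)$, this says that $\ga(-u)\geq\ga(-v)$, which again contradicts the choice of $v$. Thus $v\in Z$, and $\|\Lambda\|\geq\Lambda(v)=M$.

Finally, let $\ell\leq\rho$ be a linear functional of norm $m(\ga)$. Then $\ell-\Lambda\leq2\ga$ and $\ell+\Lambda\leq2\ga(-\,\cdot)$, so that $\|\ell\pm\Lambda\|\leq2M$. By the parallelogram law, $m(\ga)^2+M^2\leq4M^2$. Hence $m(\ga)\leq\sqrt3\,h$.
\end{proof}

\section{The main result and its consequences}\label{s: main}

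\begin{proof}[Proof of Theorem~\ref{t: KS}]
Choose integers $r_n\to\infty$ along which $(2/r)\log\|E_r\|$ tends to its upper limit $\beta$. Given $\vep>0$, apply Proposition~\ref{p: loc} to $E_{r_n}$ and the empty string, and call $c_n$ and $(x_n,y_n)$ the resulting points. In the information cone with data $(r_n,c_n,c_n)$, the pairs $(x_n,y_n)$ represent points $p$ and $q$ with $d(p,q)\leq1$ and $\rho(p,q)\geq\beta-\vep$. By \eqref{f: phi} and Theorem~\ref{t: phi},
\begin{equation}\label{f: discrete}
\limsup_{r\to\infty}\,\frac2r\,\log\|E_r\|\leq\sigma h.
\end{equation}
Partition $X$ into Borel sets $\Omega_x\subseteq B_1(x)$, $x\in\fD$. Their measures are bounded. For nonnegative $f$ and $f'$,
$$
\int_X(T_rf)\,f'\,d\mu\leq\sum_{(x,y)\in E_{r+2}}\int_{\Omega_x}f'\,d\mu\int_{\Omega_y}f\,d\mu\leq C\,\|E_{r+2}\|\,\|f\|_2\,\|f'\|_2,
$$
and the required estimate follows from \eqref{f: discrete}.
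\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
The part of $\cM$ corresponding to radii $r\leq1$ is bounded on $L^p(X)$ for all $p>1$, because $\mu$ is locally doubling \cite[Proposition~6.1]{CMS}. By \eqref{f: pinched}, the remaining part is dominated by
\begin{equation}\label{f: series}
C\sum_{n=1}^\infty a^{-n}\,T_{n+1}|f|.
\end{equation}
The norm of $T_r$ on $L^1(X)$ is at most $C\,b^r$. Interpolation with Theorem~\ref{t: KS} gives, for $1\leq p\leq2$ and $\vep>0$,
\begin{equation}\label{f: Lp}
\|T_rf\|_p\leq C\,b^{(1-(2-\sigma)(1-1/p)+\vep)\,r}\,\|f\|_p.
\end{equation}
Since $a=b^{1/\tau}$, the operator \eqref{f: series} is bounded on $L^p(X)$ if $p\leq2$ and
$$
(2-\sigma)\Big(1-\frac1p\Big)>1-\frac1\tau.
$$
For $\sigma=1$ this is the condition $p>\tau$, and for $\sigma=\sqrt3$ it is the condition in (ii). The assumptions on $\tau$ ensure that it holds for $p=2$. The case $p>2$ follows by interpolation with $L^\infty(X)$.
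\end{proof}

\begin{corollary}
Suppose that $M$ is a Cartan--Hadamard manifold with Ricci curvature bounded from below. The following hold:
\begin{enumerate}
\item[(i)] if $r^{-1}\log\mu(B_r(x))$ tends to a positive constant as $r\to\infty$, uniformly in $x$, then $\cM$ is bounded on $L^p(M)$ for all $p>1$;
\item[(ii)] if $M$ satisfies \eqref{f: pinched} with $b<a^2$, and either $\dim M\leq3$ or $M$ is quasi-isometric to a product of Cartan--Hadamard manifolds, each homogeneous or of pinched negative curvature, then $\cM$ is bounded on $L^p(M)$ for all $p>\tau$.
\end{enumerate}
\end{corollary}

\begin{proof}
By volume comparison, the Riemannian measure is locally doubling, and the volumes of balls of a fixed radius are bounded from above and from below. In case (i), condition \eqref{f: pinched} therefore holds with $\tau$ arbitrarily close to $1$, and Theorem~\ref{t: main}~(ii) applies. In case (ii), $M$ has finite asymptotic Nagata dimension by \cite{JL,LSc}, and Theorem~\ref{t: main}~(i) applies.
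\end{proof}

\begin{corollary}
Suppose that $X$ belongs to $\cY_{a,b}$ and has finite asymptotic Nagata dimension or asymptotic rank at most $2$, and that $1\leq p<2$. Every integral operator on $X$ whose kernel is bounded in modulus by $C\,b^{-d(x,y)/p}$ is bounded on $L^q(X)$ for $p<q<p'$, where $p'$ is the index conjugate to $p$.
\end{corollary}

\begin{proof}
The operator is dominated by $C\sum_nb^{-n/p}\,T_n$. Use \eqref{f: Lp} for $q\leq2$, and duality for $q>2$.
\end{proof}

\begin{remark}
The proof of \eqref{f: discrete} uses the measure only through \eqref{f: count}. By \cite{BS}, a geodesic Gromov hyperbolic space that satisfies \eqref{f: count} is roughly isometric, with additive error only, to a convex subset of a rescaled real hyperbolic space. Therefore \eqref{f: discrete} also yields the strong type estimates in \cite[Theorem~1.1]{CMS}.
\end{remark}

\begin{thebibliography}{CTWY}

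\bibitem[BCGO]{BCGO} M. Blufstein, V. Chepoi, H. Gui and D. Osajda, Assouad--Nagata dimension of systolic complexes with almost flat intervals, arXiv:2611.05763.

\bibitem[BS]{BS} M. Bonk and O. Schramm, Embeddings of Gromov hyperbolic spaces, \textit{Geom. Funct. Anal.} \textbf{10} (2000), 266--306.

\bibitem[BH]{BH} M.R. Bridson and A. Haefliger, \textit{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CMS]{CMS} N. Chalmoukis, S. Meda and F. Santagati, Spider's webs and sharp $L^p$ bounds for the Hardy--Littlewood maximal operator on Gromov hyperbolic spaces, arXiv:2502.14640.

\bibitem[CTWY]{CTWY} X. Chen, R. Tessera, X. Wang and G. Yu, Metric sparsification and operator norm localization, \textit{Adv. Math.} \textbf{218} (2008), 1496--1511.

\bibitem[CS]{CS} J.-L. Clerc and E.M. Stein, $L^p$-multipliers for noncompact symmetric spaces, \textit{Proc. Nat. Acad. Sci. U.S.A.} \textbf{71} (1974), 3911--3912.

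\bibitem[DR]{DR} \textit{Decay rate and the Baum--Connes conjecture for high rank cocompact lattices}, preprint, arXiv:2612.24252.

\bibitem[F]{F} K. Fujiwara, Counterexamples to Hardy--Littlewood maximal inequalities on solvable groups, arXiv:2610.08121.

\bibitem[FN]{FN} K. Fujiwara and A. Nevo, Hardy--Littlewood maximal operator on spaces with exponential volume growth, arXiv:2505.07682.

\bibitem[HRSV]{HRSV} D. Hammer, A. Romashchenko, A. Shen and N. Vereshchagin, Inequalities for Shannon entropy and Kolmogorov complexity, \textit{J. Comput. System Sci.} \textbf{60} (2000), 442--464.

\bibitem[JL]{JL} M. J{\o}rgensen and U. Lang, Geodesic spaces of low Nagata dimension, arXiv:2004.10576.

\bibitem[Ki]{Ki} B. Kirchheim, Rectifiable metric spaces: local structure and regularity of the Hausdorff measure, \textit{Proc. Amer. Math. Soc.} \textbf{121} (1994), 113--123.

\bibitem[Kl]{Kl} B. Kleiner, The local structure of length spaces with curvature bounded above, \textit{Math. Z.} \textbf{231} (1999), 409--456.

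\bibitem[LSc]{LSc} U. Lang and T. Schlichenmaier, Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions, \textit{Int. Math. Res. Not.} (2005), 3625--3655.

\bibitem[LS]{LS} U. Lang and V. Schroeder, Kirszbraun's theorem and metric spaces of bounded curvature, \textit{Geom. Funct. Anal.} \textbf{7} (1997), 535--560.

\bibitem[LI]{LI} \textit{Linear isoperimetric inequalities in cocompact Hadamard spaces}, preprint, arXiv:2612.22848.

\bibitem[Lo]{Lo} N. Lohou\'e, Fonction maximale sur les vari\'et\'es de Cartan--Hadamard, \textit{C. R. Acad. Sci. Paris S\'er. I} \textbf{300} (1985), 213--216.

\bibitem[MPSV]{MPSV} S. Meda, S. Pigola, A.G. Setti and G. Veronelli, Hardy--Littlewood maximal operators on certain manifolds with bounded geometry, arXiv:2502.13109.

\bibitem[R]{R} R.T. Rockafellar, \textit{Convex analysis}, Princeton Univ. Press, 1970.

\bibitem[SUV]{SUV} A. Shen, V.A. Uspensky and N. Vereshchagin, \textit{Kolmogorov complexity and algorithmic randomness}, Math. Surveys and Monographs \textbf{220}, American Mathematical Society, 2017.

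\bibitem[Str]{Str} J.-O. Str\"omberg, Weak type $L^1$ estimates for maximal functions on non-compact symmetric spaces, \textit{Ann. of Math.} \textbf{114} (1981), 115--126.

\bibitem[ZY]{ZY} Z. Zhang and R.W. Yeung, On characterization of entropy function via information inequalities, \textit{IEEE Trans. Inform. Theory} \textbf{44} (1998), 1440--1452.

\end{thebibliography}
\end{document}
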